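\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\NN}{\mathbf N}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HL}{H^1_L}
\newcommand{\HA}{H^{1,\mathrm{at}}_L}
\newcommand{\HQ}{H^{1,\mathrm{at}}_{\mathcal Q}}
\newcommand{\HC}{H^1_{\mathrm{CW}}}

\begin{document}
\title[Dunkl--Schr\"odinger operators with arbitrary potentials]{Dunkl--Schr\"odinger operators with arbitrary non-negative potentials and their Hardy spaces}
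\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\Delta+V$, where $\Delta$ is the Dunkl Laplacian on $\RN$ and $V\geq0$ is merely locally integrable. We prove a Fefferman--Phong inequality for $L$ and an atomic decomposition of the maximal Hardy space $\HL$, both with constants independent of $V$. The atoms depend on $V$ only through a scalar cancellation condition against $e^{-tL}1$, which is also necessary. We then give a necessary and sufficient condition for $\HL$ to be a space of local atoms of Goldberg type. This contains the theorem known for reverse H\"older potentials of exponent $q>\max(1,\NN/2)$, where $\NN$ is the homogeneous dimension, and shows that the threshold $\NN/2$ in that theorem cannot be lowered. The main new tool is a H\"older estimate, uniform in $V$, for the determinant formed by two solutions of $\partial_tu=-Lu$.
\end{abstract}

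\maketitle
\tableofcontents

\section{Introduction}

Consider a Schr\"odinger operator $-\Delta_{\rm eucl}+V$ on $\RN$, $N\geq3$, with $V\geq 0$ in a reverse H\"older class of exponent $q>N/2$. Such a potential determines a critical length $1/m(x)$ at each point, and the Fefferman--Phong inequality
\[
\int_{\RN}|f|^2m^2\,dx\leq C\int_{\RN}\big(|\nabla f|^2+V|f|^2\big)\,dx
\]
holds (see \cite{F,Sh}). Below the critical length the semigroup is close to the heat semigroup, and above it the semigroup loses mass. Dziuba\'nski and Zienkiewicz \cite{DZ1,DZ2} used this to describe the associated Hardy space by local atoms in the sense of Goldberg \cite{G}.

Hejna \cite{H} carried this theory over to the operators
\[
L=-\Delta+V\quad\text{on }L^2(\RN,dw),
\]
where $\Delta$ is the Laplacian built from the differential-difference operators of Dunkl \cite{Du}. She proved the Fefferman--Phong inequality for $V\in\mathrm{RH}^q(dw)$, $q>\max(1,\NN/2)$. She also proved that $\HL$ equals a space $\HQ$ of local atoms under two sufficient conditions, (K) and (D), which such potentials satisfy. Recent work on the dual space \cite{AV}, on the Riesz transform characterization \cite{H2}, and on $L^p$ estimates \cite{HM} assumes either a reverse H\"older inequality or (K) and (D).

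Our purpose is to remove the assumptions on the potential. For every $0\leq V\in L^1_{\rm loc}(dw)$ we obtain the following.
\begin{enumerate}[(i)]
\item A Fefferman--Phong inequality with an explicit weight (Theorem~\ref{thm:FP}). It extends the inequality of \cite{H} to all $q>1$.
\item An atomic decomposition of $\HL$ (Theorem~\ref{thm:main}, our main result). The cancellation required of an atom $a$ of radius $r$ is
\[
\int_{r^2}^\infty\Big|\int_{\RN} a\cdot e^{-tL}1\,dw\Big|\,\frac{dt}t\leq1.
\]
\item A necessary and sufficient condition for $\HL=\HQ$ (Theorem~\ref{thm:local}). The power decay in (K) is replaced by the reciprocal of a logarithm, and (D) by a Dini condition.
\end{enumerate}
As far as we know, (ii) and (iii) are new for the Euclidean Laplacian as well. Subsection~\ref{sec:background} compares them with earlier results.

The main obstacle is that, for a general potential, the kernel of $e^{-tL}$ need not be continuous or obey a useful lower bound, and there may be no scale at which $V$ is a small perturbation. We show that for two bounded solutions $u,v$ of the heat equation for $L$, the determinant $u(\x)v(\y)-u(\y)v(\x)$ nevertheless satisfies a H\"older estimate (Lemma~\ref{lem:det}). On a small ball, therefore, every bounded solution is close to a multiple of $e^{-tL}1$, and it is enough to test cancellation against this one solution.

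Part~\ref{part:FP} contains (i). Part~\ref{part:Hardy} contains (ii), (iii), and examples.

\section{Preliminaries}

\subsection{Notation of the Dunkl theory}
Fix a root system $R\subset\RN$, normalized by $\|\alpha\|^2=2$. Let $G$ be the group generated by the reflections $\sigma_\alpha\x=\x-\langle\x,\alpha\rangle\alpha$, and let $k\geq0$ be a $G$-invariant function on $R$. We allow $R=\emptyset$, which is the Euclidean case. Put
\[
dw(\x)=\prod_{\alpha\in R}|\langle\x,\alpha\rangle|^{k(\alpha)}\,d\x,\qquad \NN=N+\sum_{\alpha\in R}k(\alpha),\qquad d(\x,\y)=\min_{\sigma\in G}\|\sigma\x-\y\|.
\]
Balls $B(\x,r)$ are Euclidean, and $\|\cdot\|_p$ is the norm of $L^p(dw)$. We write $\langle f\rangle_B$ for the $w$-mean of $f$ over $B$, and $\one_B=w(B)^{-1}\chi_B$. The weights
\[
E_r(\x,\y)=1+\|\x-\y\|/r,\qquad D_r(\x,\y)=1+d(\x,\y)/r
\]
satisfy $E_r(\x,\z)\leq E_r(\x,\y)E_r(\y,\z)$, and likewise for $D_r$. Constants depend only on $N,R,k$ and on the constants in the hypotheses currently in force.

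The measure $w$ is $G$-invariant, $w(B(\x,r))\geq C^{-1}r^{\NN}$, and
\begin{equation}\label{eq:growth}
C^{-1}(r_2/r_1)^N\leq\frac{w(B(\x,r_2))}{w(B(\x,r_1))}\leq C(r_2/r_1)^{\NN},\qquad r_2\geq r_1>0
\end{equation}
(see \cite[Section 2]{H}). In particular,
\begin{equation}\label{eq:centres}
w(B(\x,r))\leq CD_r(\x,\y)^{\NN}w(B(\y,r)).
\end{equation}
The maximal function $\mathcal Mf(\x)=\sup_{r>0}w(B(\x,r))^{-1}\int_{d(\x,\y)<r}|f(\y)|\,dw(\y)$ is at most the sum of the Hardy--Littlewood maximal function of $f$ over the points $\sigma\x$. Hence $\mathcal M$ is bounded on $L^2(dw)$ and of weak type $(1,1)$. Splitting into annuli gives
\begin{equation}\label{eq:annuli}
\frac1{w(B(\x,r))}\int D_r(\x,\y)^{-\NN-1}|f(\y)|\,dw(\y)\leq C\mathcal Mf(\x).
\end{equation}

\subsection{The Dunkl heat semigroup}
The Dunkl Laplacian is $\Delta=\sum_{j=1}^NT_j^2$, where
\[
T_jf(\x)=\partial_jf(\x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\alpha_j\frac{f(\x)-f(\sigma_\alpha\x)}{\langle\alpha,\x\rangle}.
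\]
Explicitly,
\begin{equation}\label{eq:laplacian}
\Delta f(\x)=\Delta_{\rm eucl}f(\x)+\sum_{\alpha\in R}k(\alpha)\Big(\frac{\partial_\alpha f(\x)}{\langle\alpha,\x\rangle}-\frac{f(\x)-f(\sigma_\alpha\x)}{\langle\alpha,\x\rangle^2}\Big).
\end{equation}
The kernel $h_t$ of $H_t=e^{t\Delta}$ is positive and symmetric, and $H_t1=1$. By \cite[Theorem 4.1]{ADH} and \cite[Theorem 3.1]{DH1}, there are $C,c>0$ such that
\begin{equation}\label{eq:heat}
h_{r^2}(\x,\y)\leq Cw(B(\x,r))^{-1}E_r(\x,\y)^{-2}e^{-cd(\x,\y)^2/r^2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:moment}
\int\|\x-\y\|h_t(\x,\y)\,dw(\y)\leq C\sqrt t.
\end{equation}
Estimates of the next type are known (see \cite[Section 2]{DH2}). We include the short proof.

\begin{lemma}
We have $h_s\leq(t/s)^{\NN/2}h_t$ for $s\leq t$. If $\|\x-\y\|\leq\sqrt t$, then
\begin{gather}
h_t(\x,\z)\leq Ch_{2t}(\y,\z),\label{eq:harnack}\\
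|h_t(\x,\z)-h_t(\y,\z)|\leq Ct^{-1/2}\|\x-\y\|\,h_{4t}(\x,\z).\label{eq:lip}
\end{gather}
\end{lemma}

\begin{proof}
R\"osler's formula \cite{R} states that
\[
h_t(\x,\z)=C_kt^{-\NN/2}\int e^{-A(\x)/4t}\,d\mu_{\z}(\eta),\qquad A(\x)=\|\x-\eta\|^2+\|\z\|^2-\|\eta\|^2,
\]
where $\mu_{\z}$ is a probability measure on $\{\|\eta\|\leq\|\z\|\}$. This gives the first claim. The inequality $A(\y)\leq2A(\x)+2\|\x-\y\|^2$ gives \eqref{eq:harnack}. Differentiation yields $|\nabla_{\x}h_t|\leq Ct^{-1/2}h_{2t}$, and \eqref{eq:lip} follows by \eqref{eq:harnack}.
\end{proof}

\begin{lemma}\label{lem:average}
Fix $\x$ and $r$. If $\phi\geq0$ and $\langle\phi\rangle_{B(\y,r)}\leq AE_r(\x,\y)$ for all $\y$, then $H_{r^2}\phi(\x)\leq CA$.
\end{lemma}

\begin{proof}
By \eqref{eq:harnack} and \eqref{eq:centres},
$h_{r^2}(\x,\z)\leq C\int_{B(\z,r)}h_{2r^2}(\x,\y)w(B(\y,r))^{-1}dw(\y)$.
Thus $H_{r^2}\phi(\x)\leq C\int h_{2r^2}(\x,\y)\langle\phi\rangle_{B(\y,r)}\,dw(\y)$, and \eqref{eq:moment} applies.
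\end{proof}

\subsection{The Dunkl--Schr\"odinger semigroup}
From now on $0\leq V\in L^1_{\rm loc}(dw)$. Let $L$ be the self-adjoint operator of the closed form
\[
\mathbf Q(f,f)=\sum_{j=1}^N\|T_jf\|_2^2+\|V^{1/2}f\|_2^2,
\]
whose domain $\mathcal D(\mathbf Q)$ consists of those $f\in L^2(dw)$ for which the right side is finite. The semigroup $K_t=e^{-tL}$ has a symmetric Borel kernel which satisfies the semigroup identity everywhere, decreases as $V$ increases, and obeys
\begin{equation}\label{eq:domination}
0\leq k_t(\x,\y)\leq h_t(\x,\y).
\end{equation}
For bounded $V$ these facts come from the perturbation series, which also gives $k_t\geq e^{-t\|V\|_\infty}h_t$. In general $k_t$ is the decreasing limit of the kernels for $\min(V,n)$, by monotone convergence of forms (cf.\ \cite{AH,DH2}). For $f\in L^1(dw)$ the function $t\mapsto K_tf(\x)=\langle K_{t-2s}K_sf,k_s(\x,\cdot)\rangle$ is continuous on $(2s,\infty)$, so the suprema in $t$ used below are measurable.

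We shall constantly use the mass
\[
\omega_t(\x)=K_t1(\x)=\int k_t(\x,\y)\,dw(\y)\in[0,1].
\]
It is non-increasing in $t$, and $\int K_tf\,dw=\int f\omega_t\,dw$ for $f\in L^1(dw)$.

\part{Fefferman--Phong inequality}\label{part:FP}

\section{The auxiliary function and the inequality}

Define
\[
m_V(\x)=\sup_{r>0}\big\langle\min(V^{1/2},r^{-1})\big\rangle_{B(\x,r)}.
\]
Truncating $V$ at height $r^{-2}$ is a familiar device in the Euclidean theory; see \cite{F}, and \cite{AB} for $A_\infty$ potentials.

\begin{theorem}\label{thm:FP}
There is $C=C(N,R,k)$ such that for all $0\leq V\in L^1_{\rm loc}(dw)$ and $f\in\mathcal D(\mathbf Q)$,
\[
\int_{\RN}|f|^2m_V^2\,dw\leq C\mathbf Q(f,f).
\]
\end{theorem}

\begin{proof}
We have $\sum_j\|T_jf\|_2^2=\lim_{t\to0}t^{-1}\langle f-H_tf,f\rangle$. Since $h_t>0$, replacing $f$ by $|f|$ does not increase the form. So let $f\geq0$.

Put $u_t=t^{-1/2}(f-H_tf)$ and $g=\sup_{t>0}|u_t|$. As $u_t\to0$ pointwise for $t\to\infty$, we have $g^2\leq\int_0^\infty(|u_t|^2+|t\partial_tu_t|^2)\,dt/t$. Moreover $u_t=\theta(-t\Delta)(-\Delta)^{1/2}f$ with $\theta(s)=s^{-1/2}(1-e^{-s})$, and both $\theta$ and $s\theta'$ lie in $L^2(ds/s)$. The spectral theorem gives $\|g\|_2^2\leq C\sum_j\|T_jf\|_2^2$.

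For $\y\in B(\x,r)$, inequality \eqref{eq:harnack} yields
\[
f(\x)\leq rg(\x)+H_{r^2}f(\x)\leq rg(\x)+CH_{2r^2}f(\y)\leq rg(\x)+Cf(\y)+Crg(\y).
\]
Multiply by $\min(V(\y)^{1/2},r^{-1})$, average over $\y\in B(\x,r)$, and take the supremum over $r$. The result is
\[
m_Vf\leq g+C\mathcal M(V^{1/2}f)+C\mathcal Mg.
\]
It remains to take $L^2(dw)$ norms.
\end{proof}

Recall that $V\in\mathrm{RH}^q(dw)$ means $\langle V^q\rangle_B^{1/q}\leq C_{\rm RH}\langle V\rangle_B$ for all balls $B$. The function $m$ of \cite{H} is given by $1/m(\x)=\sup\{r>0:r^2\langle V\rangle_{B(\x,r)}\leq1\}$, where we set $\sup\emptyset=0$. For $q>\max(1,\NN/2)$ the next statement is \cite[Theorem 5.1]{H}.

\begin{corollary}
If $V\in\mathrm{RH}^q(dw)$ for some $q>1$, then $\int|f|^2m^2\,dw\leq C\mathbf Q(f,f)$ for all $f\in\mathcal D(\mathbf Q)$.
\end{corollary}

\begin{proof}
Let $r>1/m(\x)$, $B=B(\x,r)$, and $X=\{\y\in B:V(\y)\geq\langle V\rangle_B/2\}$. Then $V\geq r^{-2}/2$ on $X$, and
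\[
\tfrac12\langle V\rangle_B\leq\langle V\chi_X\rangle_B\leq C_{\rm RH}\langle V\rangle_B\,\big(w(X)/w(B)\big)^{1-1/q}.
\]
Thus $w(B)\leq Cw(X)$, and so $r^{-1}\leq Cm_V(\x)$. This proves $m\leq Cm_V$.
\end{proof}

\part{Hardy spaces}\label{part:Hardy}

\section{Statement of the results}

\subsection{Background}\label{sec:background}
In the Euclidean setting, the Hardy space of any non-negative potential can be decomposed into operator atoms $a=Lb$ (see \cite{HLMMY}, and \cite{SY,DKKP} for more general operators). Descriptions by size and scalar cancellation conditions have required more structure. Local atoms were obtained in \cite{DZ1,DZ2} under conditions of the type (K) and (D), and in \cite{CZ} on the real line. Atoms with cancellation against an $L$-harmonic function were obtained in \cite{DZ3,DP} under two-sided Gaussian bounds, and in \cite{PSY,PS} under such bounds for Doob transforms. The two kinds of atoms are combined in \cite{P}. In the Dunkl setting, the case $V=0$ is treated in \cite{ADH,DH1}, and local atoms in \cite{H}. Theorem~\ref{thm:main} needs no covering, no harmonic function, and no lower bound for $k_t$.

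\subsection{Atoms for an arbitrary potential}
For $f\in L^1(dw)$ let $f^*=\sup_{t>0}|K_tf|$ and $\|f\|_{\HL}=\|f^*\|_1$. The space $\HL$ consists of the $f$ for which this norm is finite.

Any class of atoms generates an atomic space. It consists of the sums $\sum c_ja_j$ of atoms with $\sum|c_j|<\infty$, and is normed by the infimum of $\sum|c_j|$. The Coifman--Weiss space $\HC$ is generated by the functions $a$ with $\int a\,dw=0$ and $|a|\leq\one_B$ for some ball $B$.

For $B=B(\x_0,r)$ put
\[
\Theta_B(\x)=\frac{\chi_{\{d(\x,\x_0)<r\}}}{w(B)E_r(\x,\x_0)},\qquad I_B(a)=\int_{r^2}^\infty\Big|\int a\,\omega_t\,dw\Big|\,\frac{dt}t.
\]
Thus $\Theta_B$ is comparable to $\one_B$ plus damped copies of $\one_B$ on the reflected balls. In the Euclidean case $\frac12\one_B\leq\Theta_B\leq\one_B$. In general $\one_B\leq2\Theta_B$ and
\begin{equation}\label{eq:theta}
\int\Theta_B(\x)E_r(\x,\x_0)\,dw(\x)\leq|G|.
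\end{equation}

\begin{definition}
A function $a$ is an \emph{$L$-atom} if $|a|\leq\Theta_B$ and $I_B(a)\leq1$ for some ball $B$. The space generated by the $L$-atoms is denoted by $\HA$.
\end{definition}

\begin{theorem}\label{thm:main}
There is $C=C(N,R,k)$ such that for all $0\leq V\in L^1_{\rm loc}(dw)$ and $f\in L^1(dw)$,
\begin{equation}\label{eq:main}
C^{-1}\|f\|_{\HA}\leq\|f\|_{\HL}\leq C\|f\|_{\HA}.
\end{equation}
The cancellation condition is necessary: if $|a|\leq\Theta_B$, then
\begin{equation}\label{eq:sharp}
C^{-1}\big(1+I_B(a)\big)\leq1+\|a\|_{\HL}\leq C\big(1+I_B(a)\big).
\end{equation}
\end{theorem}

One consequence is a Dunkl version of the harmonic-weight description of \cite{DZ3}. For $k>0$ and $\NN>2$, its hypothesis is equivalent to $\sup_{\x}\int_0^\infty H_sV(\x)\,ds<\infty$, by \cite[Theorem 1.1]{DH2}.

\begin{corollary}\label{cor:green}
If $\omega_\infty=\lim_{t\to\infty}\omega_t$ is bounded below by a positive constant, then $\|f\|_{\HL}\sim\|\omega_\infty f\|_{\HC}$ for $f\in L^1(dw)$.
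\end{corollary}

\subsection{Local atoms}
Let $\mathcal Q$ be a covering of $\RN$ by closed cubes with parallel sides and disjoint interiors. Write $\ell(Q)$ for the side length of $Q$, and $sQ$ for its concentric dilate. As in \cite{H}, we assume that for some $C_0\geq1$ and all $Q_1,Q_2\in\mathcal Q$,
\begin{equation}\label{eq:F}\tag{F}
16Q_1\cap16Q_2\neq\emptyset\ \Longrightarrow\ \ell(Q_1)\leq C_0\ell(Q_2).
\end{equation}

\begin{definition}
A function $a$ is a \emph{$\mathcal Q$-atom} if there are $Q\in\mathcal Q$ and a ball $B=B(\x_0,r)\subset16Q$ such that $|a|\leq\one_B$, and $\int a\,dw=0$ in case $r<\ell(Q)$. These atoms generate $\HQ$.
\end{definition}

Let $\rho(\x)$ be the largest side length of a cube of $\mathcal Q$ containing $\x$, and let
\[
\Lambda(\x,r)=1+\log^+(\rho(\x)/r).
\]
We introduce two conditions:
\begin{equation}\label{eq:Ks}\tag{K$^*$}
\sup_{\x\in\RN,\ r>0}\ \Lambda(\x,r)\,\langle1-\omega_{r^2}\rangle_{B(\x,r)}<\infty,
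\end{equation}
\begin{equation}\label{eq:Ds}\tag{D$^*$}
\sup_{\x\in\RN}\int_{\rho(\x)^2}^\infty\omega_t(\x)\,\frac{dt}t<\infty.
\end{equation}

\begin{theorem}\label{thm:local}
Let $0\leq V\in L^1_{\rm loc}(dw)$ and let $\mathcal Q$ satisfy \eqref{eq:F}.
\begin{enumerate}[(a)]
\item $\HL$ embeds continuously in $\HQ$ if and only if \eqref{eq:Ks} holds.
\item $\HL=\HQ$ with equivalent norms if and only if \eqref{eq:Ks} and \eqref{eq:Ds} hold.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:verify} we show that \eqref{eq:Ks} follows from the logarithmic Morrey condition
\begin{equation}\label{eq:M}\tag{M}
r^2\langle V\rangle_{B(\x,r)}\leq C/\Lambda(\x,r)\qquad\text{for all }\x\text{ and }0<r\leq\rho(\x).
\end{equation}
There we also recover \cite[Theorem 6.3]{H} and prove the following result. It shows that neither the power of the logarithm in \eqref{eq:M} nor the threshold $\NN/2$ in \cite[Corollary 6.4]{H} can be lowered.

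\begin{corollary}\label{cor:example}
Let $\NN>2$, $\beta\geq0$, and $V(\x)=1+\|\x\|^{-2}\log^{-\beta}(e+1/\|\x\|)$. Then $V\in\mathrm{RH}^q(dw)$ for all $1<q<\NN/2$. If $\beta\geq1$, then $\HL=\HQ$ for the lattice $\mathcal Q$ of unit cubes. If $\beta<1$, then $\HL$ does not embed continuously in $\HQ$ for any $\mathcal Q$ satisfying \eqref{eq:F}.
\end{corollary}

\section{Auxiliary lemmas}

\subsection{The determinant estimate}

\begin{lemma}\label{lem:det}
There are $C>0$ and $\delta\in(0,1)$, independent of $V$, such that for all Borel functions $g_1,g_2$ with $|g_1|,|g_2|\leq1$, all $t>0$, and all $\x,\y\in\RN$,
\[
|K_tg_1(\x)K_tg_2(\y)-K_tg_1(\y)K_tg_2(\x)|\leq C\big(\|\x-\y\|/\sqrt t\,\big)^\delta.
\]
\end{lemma}

\begin{proof}
Denote the determinant by $F_t(\x,\y)$. It is antisymmetric and $|F_t|\leq2$. For $0<s<t$, the semigroup identity and antisymmetry give
\[
F_t(\x,\y)=\frac12\iint\big[k_s(\x,\uu)k_s(\y,\vv)-k_s(\y,\uu)k_s(\x,\vv)\big]F_{t-s}(\uu,\vv)\,dw(\uu)\,dw(\vv).
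\]
Put $p=h_s(\x,\cdot)$ and $q=h_s(\y,\cdot)$. The difference of two non-negative numbers is at most their maximum in absolute value. So \eqref{eq:domination} implies
\begin{equation}\label{eq:onestep}
|F_t(\x,\y)|\leq\int|F_{t-s}|\,d\nu,\qquad d\nu=\tfrac12\max\{p(\uu)q(\vv),q(\uu)p(\vv)\}\,dw(\uu)\,dw(\vv).
\end{equation}
The measure $\nu$ does not involve $V$, and its total mass is at most $\frac12+\|p-q\|_1$. By \eqref{eq:lip} we can fix $M\geq1$ so that this mass is at most $3/4$ whenever $M\|\x-\y\|\leq\sqrt s$. By \eqref{eq:moment},
\begin{equation}\label{eq:numoment}
\int\|\uu-\vv\|\,d\nu\leq\|\x-\y\|+C\sqrt s.
\end{equation}

For $\eta>0$ let
\[
S_\eta=\sup_{t,\x,\y}\frac{|F_t(\x,\y)|}{(\eta+\|\x-\y\|/\sqrt t)^\delta}<\infty,
\]
with $\delta\in(0,1)$ to be chosen. Fix $t,\x,\y$ and put $\varepsilon=\eta+\|\x-\y\|/\sqrt t$. If $M\varepsilon>1/2$, then $|F_t(\x,\y)|\leq4M\varepsilon^\delta$. Otherwise take $s=M^2\varepsilon^2t\leq t/4$. By \eqref{eq:onestep}, H\"older's inequality, and \eqref{eq:numoment},
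\[
|F_t(\x,\y)|\leq S_\eta\int\Big(\eta+\frac{2\|\uu-\vv\|}{\sqrt t}\Big)^\delta d\nu\leq S_\eta\,(3/4)^{1-\delta}(C_1M\varepsilon)^\delta,
\]
where $C_1$ depends only on $N,R,k$. Choose $\delta$ so small that $(3/4)^{1-\delta}(C_1M)^\delta\leq7/8$. Then $S_\eta\leq\max(4M,\frac78S_\eta)$, so $S_\eta\leq4M$. Now let $\eta\to0$.
\end{proof}

\begin{corollary}\label{cor:mass}
If $B$ has radius $r$ and $|a|\leq\Theta_B$, then for all $t>0$,
\[
\|K_ta\|_1\leq\Big|\int a\,\omega_t\,dw\Big|+C\big(r/\sqrt t\,\big)^{\delta/2}.
\]
\end{corollary}

\begin{proof}
Choose $g$ with $|g|\leq1$ and $gK_ta=|K_ta|$. Let $u=K_tg$, so that $|u|\leq\omega_t$. Set
\[
A=\int au\,dw=\|K_ta\|_1,\qquad A_0=\Big|\int a\omega_t\,dw\Big|,\qquad A_1=\int|a|\omega_t\,dw.
\]
Then $A_0\leq A\leq A_1$, and hence
\[
(A-A_0)^2\leq A_1(A-A_0)\leq\Big|\iint a(\x)|a(\y)|\big[u(\x)\omega_t(\y)-u(\y)\omega_t(\x)\big]\,dw(\x)\,dw(\y)\Big|.
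\]
By Lemma~\ref{lem:det} and \eqref{eq:theta}, the right side is at most $C(r/\sqrt t)^\delta$.
\end{proof}

\subsection{Kernels of functions of $L$}
The decay in $d$ in the next lemma is standard, and Step 2 of its proof is a variant of Sikora's argument \cite{Si}. We also need the Euclidean factor $E_t^{-1}$.

\begin{lemma}\label{lem:calculus}
For each $M>0$ there is a continuous seminorm $\|\cdot\|_{(M)}$ on $\mathcal S(\mathbb R)$, independent of $V$, such that for even $F\in\mathcal S(\mathbb R)$ and $t>0$ the operator $F(t\sqrt L)$ has a kernel satisfying
\begin{equation}\label{eq:calculus}
|F(t\sqrt L)(\x,\y)|\leq\frac{\|F\|_{(M)}}{w(B(\x,t))\,E_t(\x,\y)\,D_t(\x,\y)^M}\quad\text{a.e.}
\end{equation}
There is $c_0>0$, independent of $V$, such that the kernel vanishes a.e.\ on $\{d(\x,\y)>t\}$ if $\widehat F$ is supported in $[-c_0,c_0]$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $S=(I+t^2L)^{-1}$ and fix an integer $n>\NN/4$. By \eqref{eq:heat} and \eqref{eq:growth},
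\[
\|E_t(\x,\cdot)k_{st^2}(\x,\cdot)\|_2\leq C(1+\sqrt s)(1+s^{-\NN/4})w(B(\x,t))^{-1/2}.
\]
Since $(n-1)!\,S^n=\int_0^\infty s^{n-1}e^{-s}K_{st^2}\,ds$, the symmetric kernel of $S^n$ satisfies
\begin{equation}\label{eq:rows}
\|E_t(\x,\cdot)S^n(\x,\cdot)\|_2\leq Cw(B(\x,t))^{-1/2}.
\end{equation}
Write $F(t\sqrt L)=S^n\widetilde F(S)S^n$, where $\widetilde F(u)=u^{-2n}F(\sqrt{u^{-1}-1})$ on $(0,1]$. As $F$ is even and rapidly decreasing, $\widetilde F$ extends to a $C^2$ function supported in $[-1,2]$, whose $C^2$ norm is bounded by a Schwartz seminorm $\|F\|_*$. In particular, the Fourier transform of $\widetilde F$ has norm at most $C\|F\|_*$ in $L^1((1+|\tau|)d\tau)$.

Let $\gamma$ be a bounded $1$-Lipschitz function on $\RN$, acting by multiplication. Schur's test and \eqref{eq:moment} give $\|[\gamma,S]\|_{2\to2}\leq Ct$. Duhamel's formula then gives $\|[\gamma,e^{i\tau S}]\|_{2\to2}\leq Ct|\tau|$, so $\|[\gamma,\widetilde F(S)]\|_{2\to2}\leq Ct\|F\|_*$ by Fourier inversion. Now
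\[
[\gamma,F(t\sqrt L)]=[\gamma,S^n]\widetilde F(S)S^n+S^n[\gamma,\widetilde F(S)]S^n+S^n\widetilde F(S)[\gamma,S^n].
\]
The kernel of a product $A_1A_2A_3$ is bounded by $\|A_1(\x,\cdot)\|_2\|A_2\|_{2\to2}\|A_3(\cdot,\y)\|_2$. Apply this, with \eqref{eq:rows}, to $S^n\widetilde F(S)S^n$ and to the three terms above. Letting $\gamma$ run over truncations of the coordinate functions, we get
\begin{equation}\label{eq:diag}
E_t(\x,\y)|F(t\sqrt L)(\x,\y)|\leq C\|F\|_*\,w(B(\x,t))^{-1/2}w(B(\y,t))^{-1/2}.
\end{equation}

\emph{Step 2.} Let $f_1,f_2\in L^2(dw)$ have supports at $d$-distance at least $\varrho$. The function $u(\tau)=\langle\cos(\tau\sqrt L)f_1,f_2\rangle$ is bounded, even, and continuous. By \eqref{eq:heat} and Schur's test,
\[
\Big|\frac1{\sqrt{\pi s}}\int_0^\infty e^{-\tau^2/4s}u(\tau)\,d\tau\Big|=|\langle K_sf_1,f_2\rangle|\leq Ce^{-c\varrho^2/2s}\|f_1\|_2\|f_2\|_2.
\]
So the Laplace transform of $v^{-1/2}u(\sqrt v)$ is $O(e^{-2c\varrho^2z})$ as $z\to+\infty$. By Phragm\'en's classical lemma (see \cite[Section VI.5]{Y}, applied to a primitive), this function vanishes on $(0,2c\varrho^2)$. Thus $u(\tau)=0$ for $|\tau|\leq c_0\varrho$, where $c_0=\sqrt{2c}$. Since $2\pi F(t\sqrt L)=\int\widehat F(\tau)\cos(\tau t\sqrt L)\,d\tau$, the kernel vanishes on $\{d>At\}$ whenever $\widehat F$ is supported in $[-c_0A,c_0A]$.

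\emph{Step 3.} Fix an even $\zeta\in C_c^\infty(-c_0,c_0)$ equal to $1$ near $0$. For general $F$ and $A=1,2,4,\dots$, define $F_A$ by $\widehat{F_A}=(1-\zeta(\cdot/A))\widehat F$. By Step 2, the kernels for $F$ and $F_A$ agree on $\{d>At\}$. Also $A^{M+\NN}\|F_A\|_*$ is bounded by a seminorm of $F$, uniformly in $A$. Apply \eqref{eq:diag} to $F$ on $\{d\leq t\}$ and to $F_A$ on $\{At<d\leq2At\}$. With \eqref{eq:centres} this gives \eqref{eq:calculus}.
\end{proof}

In particular, the operators $F(t\sqrt L)$ are bounded on $L^1(dw)$ uniformly in $t$. For example,
\begin{equation}\label{eq:analytic}
\|tLK_t\|_{1\to1}\leq C.
\end{equation}

\subsection{Maximal functions}
Put $\lambda=4\NN+2$ and
\[
\mathcal Nf(\x)=\sup_{t>0,\ \y\in\RN}|K_{t^2}f(\y)|\,D_t(\x,\y)^{-\lambda}.
\]
This function is lower semicontinuous. The next proof uses the usual absorption argument for maximal functions of this kind (cf.\ \cite{FS,DKKP}).

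\begin{lemma}\label{lem:peetre}
Let $f\in\HL$. Then $\|\mathcal Nf\|_1\leq C\|f\|_{\HL}$. For every even $F\in\mathcal S(\mathbb R)$, every $t>0$, and almost every $\y$,
\begin{equation}\label{eq:grand}
|F(t\sqrt L)f(\y)|\leq C_F\inf_{\x\in\RN}D_t(\x,\y)^\lambda\mathcal Nf(\x).
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\{t^2/2,t^2\}$ we have $h_s(\y,\z)\leq Cw(B(\z,t))^{-1}D_t(\y,\z)^{-\lambda}$. By \eqref{eq:centres},
\[
D_t(\x,\y)^{-\lambda}|K_sg(\y)|\leq\frac C{w(B(\x,t))}\int D_t(\x,\z)^{\NN-\lambda}|g(\z)|\,dw(\z).
\]
With $s=t^2$ and $g=f$, this and \eqref{eq:annuli} give $\mathcal Nf\leq C\mathcal Mf<\infty$ a.e. Next take $s=t^2/2$ and $g=K_sf$, and use
\[
|g(\z)|\leq Cf^*(\z)^{1/2}\,\mathcal Nf(\x)^{1/2}D_t(\x,\z)^{\lambda/2}.
\]
We obtain $\mathcal Nf\leq C(\mathcal Nf)^{1/2}\mathcal M((f^*)^{1/2})$. The first claim follows because $\mathcal M$ is bounded on $L^2(dw)$.

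A smooth dyadic partition of unity gives $F(\xi)=\sum_{l\geq0}F_l(2^{-l}\xi)e^{-(2^{-l}\xi)^2}$, where the $F_l$ are even, smooth, and supported in $[-2,2]$, and each seminorm of $F_l$ decays faster than any power of $2^{-l}$. Put $t_l=2^{-l}t$ and $M=\lambda+\NN+1$. By \eqref{eq:calculus},
\[
|F_l(t_l\sqrt L)K_{t_l^2}f(\y)|\leq C\|F_l\|_{(M)}D_{t_l}(\x,\y)^\lambda\mathcal Nf(\x).
\]
Since $D_{t_l}\leq2^lD_t$, summation over $l$ proves \eqref{eq:grand}.
\end{proof}

\begin{lemma}\label{lem:times}
There are $C,c'>0$ such that for $B=B(\x_0,r)$ and $f\in L^1(dw)$,
\begin{gather}
\sup_{t\leq5r^2}H_t\Theta_B(\x)\leq Cw(B)^{-1}e^{-c'd(\x,\x_0)^2/r^2},\label{eq:small}\\
\Big\|\sup_{t\geq4r^2}|K_tf|\Big\|_1\leq C\int_{r^2}^\infty\|K_tf\|_1\,\frac{dt}t.\label{eq:large}
\end{gather}
The right side of \eqref{eq:small} has uniformly bounded integral.
\end{lemma}

\begin{proof}
Always $H_t\Theta_B\leq w(B)^{-1}$. If $d(\x,\x_0)\geq2r$ and $\Theta_B(\y)\neq0$, then $d(\x,\y)\geq d(\x,\x_0)/2$. So \eqref{eq:small} follows from \eqref{eq:heat}, and the last claim follows from \eqref{eq:growth}.

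For $4T\leq t\leq8T$ we have $|K_tf|\leq H_{t-2T}|K_{2T}f|\leq CH_{6T}|K_{2T}f|$. The integral of the last function is $C\|K_{2T}f\|_1\leq C'\int_T^{2T}\|K_sf\|_1\,ds/s$. Sum over $T=2^jr^2$, $j\geq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The upper bounds}
If $|a|\leq\Theta_B$, then Lemma~\ref{lem:times} and Corollary~\ref{cor:mass} give
\[
\|a\|_{\HL}\leq C+C\int_{r^2}^\infty\|K_ta\|_1\,\frac{dt}t\leq C\big(1+I_B(a)\big).
\]
This is the right inequality in \eqref{eq:sharp}. If $f=\sum c_ja_j$ in $L^1(dw)$, then $f^*\leq\sum|c_j|a_j^*$, because each $k_t$ is bounded. The right inequality in \eqref{eq:main} follows.

\subsection{The decomposition}
The next proposition implies the left inequality in \eqref{eq:main}. Indeed, $|\int a\omega_t\,dw|\leq\|K_ta\|_1$, so any function satisfying \eqref{eq:strong} is an $L$-atom. We split a reproducing formula along level sets, following Calder\'on \cite{C} and the operator versions of his method in \cite{SY,DKKP}. The additional point is to control the reflected parts of the kernels.

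\begin{proposition}\label{prop:decomp}
Every $f\in\HL$ can be written as $\sum c_na_n$, with $\sum|c_n|\leq C\|f\|_{\HL}$, where each $a=a_n$ satisfies, for some ball $B$ of radius $r$,
\begin{equation}\label{eq:strong}
|a|\leq\Theta_B,\qquad\|K_ta\|_1\leq r^2/t\quad\text{for all }t>0.
\end{equation}
\end{proposition}

\begin{proof}
Fix an even $\varphi\in\mathcal S(\mathbb R)$ with $\varphi(0)=1$ and with $\widehat\varphi$ supported in $[-c_0/2,c_0/2]$. For $j\in\mathbb Z$ put
\[
P_j=\varphi(2^j\sqrt L),\qquad\Psi_j=P_j-P_{j+1},\qquad f_j=(P_j+P_{j+1})f.
\]
Then $\Psi_jf_j=P_j^2f-P_{j+1}^2f$. By Lemma~\ref{lem:calculus},
\begin{equation}\label{eq:psi}
|\Psi_j(\x,\y)|\leq Cw(B(\x,2^j))^{-1}E_{2^j}(\x,\y)^{-1}\chi_{\{d(\x,\y)\leq2^j\}}.
\end{equation}
As $j\to\infty$, we have $\|P_j^2f\|_\infty\leq C2^{-j\NN}\|f\|_1\to0$. As $j\to-\infty$, we have $P_j^2f\to f$ in $L^1(dw)$. For compactly supported $L^2$ functions this follows from the spectral theorem and the support of the kernels, and it extends by uniform boundedness. Hence
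\begin{equation}\label{eq:reproducing}
\lim_{J\to\infty}\sum_{|j|\leq J}\Psi_jf_j=f\quad\text{in }L^1_{\rm loc}(dw).
\end{equation}

\emph{Step 1: the pieces.} The sets $\Omega_i=\{\mathcal Nf>2^i\}$, $i\in\mathbb Z$, are open and of finite measure. If $\Omega_i\neq\emptyset$, let $W_{i,1},W_{i,2},\dots$ be its closed Euclidean Whitney cubes, so that $\dist(W_{i,l},\Omega_i^c)\leq4\operatorname{diam}W_{i,l}$. Only finitely many of them exceed any given size, so we may list them by non-increasing diameter. Define the $1$-Lipschitz functions
\begin{align*}
\gamma_1(\y)&=\max\{\dist(\y,W_{i,l}),\dist(\y,\Omega_{i+1}^c)\},\\
\gamma_2(\y)&=\dist(\y,\Omega_i^c\cup W_{i,1}\cup\dots\cup W_{i,l-1}),
\end{align*}
and the sets $X_j^{i,l}=\{\gamma_1<2^{j+2}\leq\gamma_2\}$. Thus $\y\in X_j^{i,l}$ means that
\[
\dist(\y,\Omega_{i+1}^c)<2^{j+2}\leq\dist(\y,\Omega_i^c)
\]
and that $l$ is the first index with $\dist(\y,W_{i,l})<2^{j+2}$. For fixed $j$ these sets are disjoint. By \eqref{eq:grand},
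\begin{equation}\label{eq:fj}
|f_j|\leq C2^i\quad\text{a.e. on }\{\y:\dist(\y,\Omega_{i+1}^c)<2^{j+2}\}.
\end{equation}
Since $\mathcal Nf<\infty$ a.e., each point lies in the set in \eqref{eq:fj} for all large $i$. A point which belongs to no $X_j^{i,l}$ therefore lies in that set for every $i$, and $f_j=0$ at almost every such point. It follows that
\begin{equation}\label{eq:pieces}
\sum_{|j|\leq J}\Psi_jf_j=\sum_{i,l}b_{i,l}^J\quad\text{in }L^1(dw),\qquad b_{i,l}^J=\sum_{|j|\leq J}\Psi_j\big(\chi_{X_j^{i,l}}f_j\big).
\end{equation}

Fix $i,l,J$ and write $b=b_{i,l}^J$, $X_j=X_j^{i,l}$. Let $\x_0$ and $\varrho$ be the centre and diameter of $W_{i,l}$, and let $B=B_{i,l}=B(\x_0,r)$ with $r=12\varrho$. A point $\y\in X_j$ lies in some $W_{i,l'}$ with $l'\geq l$. The ordering of the cubes then gives $2^{j+2}\leq\dist(\y,\Omega_i^c)\leq5\varrho$. Hence
\begin{equation}\label{eq:location}
X_j\subset B(\x_0,r/2),\qquad X_j=\emptyset\quad\text{unless }2^j\leq r/8.
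\end{equation}

\emph{Step 2: $|b|\leq C2^i$ a.e.} Let $\varepsilon_j(\x)=\int_{\|\x-\y\|\geq2^{j+1}}|\Psi_j(\x,\y)|\,dw(\y)$. If $\|\y-\sigma\x\|\leq2^j$ and $\|\x-\y\|\geq2^{j+1}$, then $2^j\leq\|\x-\sigma\x\|\leq\frac32\|\x-\y\|$. So \eqref{eq:psi} gives
\begin{equation}\label{eq:echo}
\sum_{j\in\mathbb Z}\varepsilon_j(\x)\leq C\sum_{\sigma\in G}\ \sum_{j:\,2^j\leq\|\x-\sigma\x\|}\frac{2^j}{\|\x-\sigma\x\|}\leq C.
\end{equation}
Fix $\x$ and divide the indices $|j|\leq J$ into three groups.

If $\gamma_1(\x)\geq2^{j+3}$ or $\gamma_2(\x)<2^{j+1}$, then $B(\x,2^{j+1})$ misses $X_j$. By \eqref{eq:fj}, the $j$th term of $b(\x)$ is bounded by $C2^i\varepsilon_j(\x)$.

The indices with $\gamma_1(\x)<2^{j+1}$ and $\gamma_2(\x)\geq2^{j+3}$ form an interval $[j_1,j_2]$, possibly empty. For such $j$, the ball $B(\x,2^{j+1})$ is contained in $X_j$ and contains a point where $\mathcal Nf\leq2^{i+1}$. By \eqref{eq:grand}, $|f_j|\leq C2^i$ a.e.\ on $\{d(\x,\cdot)\leq2^j\}$. So the $j$th term differs from $\Psi_jf_j(\x)$ by at most $C2^i\varepsilon_j(\x)$. Using \eqref{eq:grand} again,
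\[
\Big|\sum_{j=j_1}^{j_2}\Psi_jf_j(\x)\Big|=|P_{j_1}^2f(\x)-P_{j_2+1}^2f(\x)|\leq C2^i.
\]

For each remaining $j$, one of $\gamma_1(\x),\gamma_2(\x)$ lies in $[2^{j+1},2^{j+3})$. There are at most four such $j$, and each contributes at most $C2^i$. Together with \eqref{eq:echo}, this completes Step 2.

\emph{Step 3: size and cancellation.} By \eqref{eq:psi} and \eqref{eq:location}, $b$ vanishes outside $\{d(\cdot,\x_0)<r\}$, and for $\|\x-\x_0\|\geq r$,
\[
|b(\x)|\leq C2^i\sum_{2^j\leq r}\frac{2^j}{\|\x-\x_0\|}\leq\frac{C2^i}{E_r(\x,\x_0)}.
\]
The function $\psi(\xi)=\xi^{-2}(\varphi(\xi)-\varphi(2\xi))$ is even and belongs to $\mathcal S(\mathbb R)$. We have $K_t\Psi_j=4^jLK_t\psi(2^j\sqrt L)$, so $\|K_t\Psi_j\|_{1\to1}\leq C4^j/t$ by \eqref{eq:analytic}. Also $\|\chi_{X_j}f_j\|_1\leq C2^iw(B)$. Summing over $2^j\leq r$ and recalling Step 2, we get
\begin{equation}\label{eq:bounds}
|b|\leq c_{i,l}\Theta_B,\qquad\|K_tb\|_1\leq c_{i,l}\,r^2/t,\qquad\text{where }c_{i,l}=C2^iw(B_{i,l}).
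\end{equation}

\emph{Step 4: the limit.} By doubling and Lemma~\ref{lem:peetre},
\[
\sum_{i,l}c_{i,l}\leq C\sum_i2^iw(\Omega_i)\leq C\|\mathcal Nf\|_1\leq C\|f\|_{\HL}.
\]
Along a diagonal subsequence of $J$, every $b_{i,l}^J$ converges weakly in $L^2(dw)$ to some $b_{i,l}$. The first bound in \eqref{eq:bounds} passes to the limit. So does the second, by Fatou's lemma, since $K_tb_{i,l}^J\to K_tb_{i,l}$ pointwise. Test \eqref{eq:pieces} against a bounded function of compact support. By \eqref{eq:reproducing} and dominated convergence for series, $f=\sum_{i,l}b_{i,l}$. The functions $b_{i,l}/c_{i,l}$ satisfy \eqref{eq:strong}.
\end{proof}

\subsection{Necessity of the cancellation condition}
Let $B=B(\x_0,r)$. Put $\zeta_t(\x)=(1-\|\x-\x_0\|/\sqrt t)_+$ and
\[
Z(f)=\int_0^\infty\Big|\int f\,\omega_t\zeta_t\,dw\Big|\,\frac{dt}t.
\]
Consider an $L$-atom $b$ with ball $B(\y_0,s)$. For $t\leq s^2$ the inner integral vanishes unless $d(\x_0,\y_0)<2s$. In that case it is bounded by $w(B(\x_0,\sqrt t))/w(B(\y_0,s))\leq C(\sqrt t/s)^N$. For $t>s^2$, compare $\zeta_t$ with the constant $\zeta_t(\y_0)$ and use \eqref{eq:theta} to get
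\[
\Big|\int b\,\omega_t\zeta_t\,dw\Big|\leq\Big|\int b\,\omega_t\,dw\Big|+\frac{Cs}{\sqrt t}.
\]
Thus $Z(b)\leq C$, and \eqref{eq:main} gives $Z(f)\leq C\|f\|_{\HL}$ for all $f$. If $|a|\leq\Theta_B$, then $\int|a|(1-\zeta_t)\,dw\leq Cr/\sqrt t$ by \eqref{eq:theta}. Hence $I_B(a)\leq Z(a)+C\leq C\|a\|_{\HL}+C$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Local Hardy spaces and the proof of Theorem \ref{thm:local}}

\subsection{Comparison of atoms}

\begin{lemma}\label{lem:CW}
If $|a|\leq\Theta_B$, then $\|a-(\int a\,dw)\one_B\|_{\HC}\leq C$.
\end{lemma}

\begin{proof}
If two balls $B',B''$ intersect and have comparable radii, then $\one_{B'}-\one_{B''}$ is a bounded multiple of a Coifman--Weiss atom. Doubling the radii until the balls meet, we obtain
\[
\|\one_{B(\x,r)}-\one_{B(\y,r)}\|_{\HC}\leq C\big(1+\log E_r(\x,\y)\big).
\]
Let $B=B(\x_0,r)$. Split $a=\sum_{\sigma\in G}a_\sigma$ with $|a_\sigma|\leq2E_r(\sigma\x_0,\x_0)^{-1}\one_{\sigma B}$, and put $m_\sigma=\int a_\sigma\,dw$. The function in the lemma equals
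\[
\sum_\sigma(a_\sigma-m_\sigma\one_{\sigma B})+\sum_\sigma m_\sigma(\one_{\sigma B}-\one_B),
\]
and every term has bounded norm.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:green}]
For an $L$-atom $a$, the finiteness of $I_B(a)$ forces $\int a\omega_\infty\,dw=0$. So $\|\omega_\infty a\|_{\HC}\leq C$ by Lemma~\ref{lem:CW}. Conversely, let $b$ be a Coifman--Weiss atom on a ball $B$ of radius $r$. Since $K_t\omega_\infty=\omega_\infty$, Lemma~\ref{lem:det} with $g_1=1$ and $g_2=\omega_\infty$ shows that $\omega_t/\omega_\infty$ oscillates by at most $C(r/\sqrt t)^\delta$ on $B$. Therefore $I_B(b/\omega_\infty)\leq C$, and $b/\omega_\infty$ is a bounded multiple of an $L$-atom. Now apply Theorem~\ref{thm:main}.
\end{proof}

By \eqref{eq:F},
\begin{equation}\label{eq:slow}
C_0^{-1}\rho(\x)\leq\rho(\y)\leq C_0\rho(\x)\quad\text{if }\|\x-\y\|\leq2\rho(\x).
\end{equation}
Exchanging the roles of the points, we see that $\rho(\y)\leq C_0\rho(\x)+\|\x-\y\|$ for all $\x,\y$. Therefore, for $A\geq1$,
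\begin{equation}\label{eq:Lambda}
\Lambda(\y,r)\leq CE_r(\x,\y)^{1/2}\Lambda(\x,r),\qquad\Lambda(\x,r)\leq(1+\log A)\Lambda(\x,Ar).
\end{equation}
Logarithmic moment conditions like the one in the next lemma are known for local Hardy spaces; see \cite{DY}.

\begin{lemma}\label{lem:Q}
If $B=B(\x_0,r)$ and $|a|\leq\Theta_B$, then $\|a\|_{\HQ}\leq C+C\Lambda(\x_0,r)\,|\int a\,dw|$.
\end{lemma}

\begin{proof}
First let $|b|\leq\one_{B(\y,s)}$ with $s\geq\rho(\y)$. The cubes of $\mathcal Q$ meeting $B(\y,s)$ lie in $B(\y,Cs)$. Each $Q$ is covered by a bounded number of balls of radius $\ell(Q)$ centred in $Q$. Hence $\|b\chi_Q\|_{\HQ}\leq Cw(Q)/w(B(\y,s))$, and so $\|b\|_{\HQ}\leq C$.

A Coifman--Weiss atom on $B(\y,s)$ with $s<\rho(\y)$ is a $\mathcal Q$-atom. It follows that $\HC$ embeds continuously in $\HQ$. Doubling $B$ until its radius is at least $\rho(\x_0)$, we also get $\|\one_B\|_{\HQ}\leq C\Lambda(\x_0,r)$. Lemma~\ref{lem:CW} finishes the proof.
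\end{proof}

\subsection{Sufficiency of the conditions}
Write $v_t=1-\omega_t$ and assume \eqref{eq:Ks}. By \eqref{eq:Lambda} and Lemma~\ref{lem:average},
\begin{equation}\label{eq:loss}
H_tv_t(\x)\leq C/\Lambda(\x,\sqrt t).
\end{equation}
Given $B=B(\x_0,r)$, we write $\Lambda=\Lambda(\x_0,r)$ and $t_j=2^jr^2$.

\emph{The embedding $\HL\subset\HQ$.} By Proposition~\ref{prop:decomp} and Lemma~\ref{lem:Q}, it is enough to show that \eqref{eq:strong} implies $|\int a\,dw|\leq C/\Lambda$. Since $\int K_ta\,dw\to0$ as $t\to\infty$, telescoping gives
\[
\int a\,dw=\int v_{t_0}a\,dw+\sum_{j\geq0}\int v_{t_j}K_{t_j}a\,dw.
\]
By \eqref{eq:Ks} and \eqref{eq:Lambda}, the first term is bounded by
\[
C\sum_{\sigma\in G}E_r(\sigma\x_0,\x_0)^{-1}\Lambda(\sigma\x_0,r)^{-1}\leq C/\Lambda.
\]
Let $t=t_j$. Since $K_{t/2}v_t\leq CH_tv_t$, estimates \eqref{eq:loss} and \eqref{eq:Lambda} give
\begin{align*}
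\Big|\int v_tK_ta\,dw\Big|&\leq\frac{C(1+j)}\Lambda\int E_{\sqrt t}(\cdot,\x_0)^{1/2}|K_{t/2}a|\,dw\\
&\leq\frac{C(1+j)}\Lambda\|K_{t/2}a\|_1^{1/2}\Big(\int E_{\sqrt t}(\cdot,\x_0)H_{t/2}\Theta_B\,dw\Big)^{1/2}\leq\frac{C(1+j)2^{-j/2}}\Lambda.
\end{align*}
The last step uses \eqref{eq:strong}, \eqref{eq:moment}, and \eqref{eq:theta}. Summing over $j$ proves the embedding.

\emph{The embedding $\HQ\subset\HL$.} Assume \eqref{eq:Ds} as well, and let $a$ be a $\mathcal Q$-atom with ball $B\subset16Q$. By \eqref{eq:sharp} it suffices to bound $I_B(a)$. Since $\rho\sim\ell(Q)$ on $B$, condition \eqref{eq:Ds} bounds the part of $I_B(a)$ where $t\geq\ell(Q)^2$. So we may assume that $r<\ell(Q)$ and $\int a\,dw=0$. Then \eqref{eq:lip} gives
\begin{equation}\label{eq:Hta}
|H_ta|\leq Crt^{-1/2}h_{4t}(\x_0,\cdot)\qquad(t\geq r^2).
\end{equation}
Put $\epsilon_j=\|(H_{t_j}-K_{t_j})a\|_1$. By \eqref{eq:domination}, $\|(H_t-K_t)g\|_1\leq\int v_t|g|\,dw$ for every $g\in L^1(dw)$. In particular $\epsilon_0\leq C/\Lambda$. The identity
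\[
H_{2t}-K_{2t}=K_t(H_t-K_t)+(H_t-K_t)H_t,
\]
combined with \eqref{eq:Hta}, $v_t\leq v_{4t}$, and \eqref{eq:loss}, yields
\[
\epsilon_{j+1}\leq\epsilon_j+C2^{-j/2}H_{4t_j}v_{4t_j}(\x_0)\leq\epsilon_j+C(1+j)2^{-j/2}/\Lambda.
\]
Hence $\sup_j\epsilon_j\leq C/\Lambda$. As $\|K_ta\|_1$ is non-increasing in $t$, it follows that
\[
\Big|\int a\omega_t\,dw\Big|\leq\|K_ta\|_1\leq Crt^{-1/2}+C/\Lambda\qquad(t\geq r^2).
\]
The integral of the right side over $(r^2,\ell(Q)^2)$ with respect to $dt/t$ is bounded, as required.

\subsection{Necessity of the conditions}
\emph{Condition \eqref{eq:Ks}.} Suppose that $\HL$ embeds continuously in $\HQ$. Let $B=B(\x_0,r)$. We may assume $r<\rho_0:=\rho(\x_0)$. Put $f=\one_B-K_{r^2}\one_B$, so that $\int f\,dw=\langle v_{r^2}\rangle_B$. By \eqref{eq:analytic}, $\|K_tf\|_1\leq Cr^2/t$. Lemma~\ref{lem:times} gives $\|f\|_{\HL}\leq C$, and therefore $\|f\|_{\HQ}\leq C$.

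We test $f$ against the bounded function
\[
g(\x)=\log^+\frac{\rho_0}{\max(r,\|\x-\x_0\|)}.
\]
By \eqref{eq:growth}, the mean of $\log(s/\|\cdot-\x_0\|)$ over $B(\x_0,s)$ is bounded uniformly in $s$ and $\x_0$. This has two consequences.

First, $g$ has bounded mean oscillation on every ball $B(\y,s)$. Indeed, $g$ is a $1$-Lipschitz function of $\log\|\cdot-\x_0\|$. Either $\|\y-\x_0\|\geq2s$, and the oscillation is at most $\log3$, or $B(\y,s)$ is contained in $B(\x_0,3s)$ and has comparable measure.

Second, $\langle g\rangle_{B(\x_0,\rho_0)}\leq C$. If the ball of a $\mathcal Q$-atom without cancellation meets $B(\x_0,\rho_0)$, then its radius is comparable to $\rho_0$, by \eqref{eq:F}.

Thus $|\int ag\,dw|\leq C$ for $\mathcal Q$-atoms of both kinds, and so $|\int fg\,dw|\leq C$. On the other hand, $|g(\x)-\log(\rho_0/r)|\leq\|\x-\x_0\|/r$, and $\int|f(\x)|\,\|\x-\x_0\|\,dw(\x)\leq Cr$ by \eqref{eq:moment}. Hence $\log(\rho_0/r)\langle v_{r^2}\rangle_B\leq C$. Since $v_{r^2}\leq1$, this is \eqref{eq:Ks}.

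\emph{Condition \eqref{eq:Ds}.} Suppose that $\HQ$ embeds continuously in $\HL$. Fix $\x$, and put $r=\rho(\x)$ and $\phi=\int_{r^2}^\infty\omega_t\,dt/t$. For every $B=B(\y,r)$, we get from \eqref{eq:sharp}, Lemma~\ref{lem:Q}, and \eqref{eq:Lambda} that
\[
\langle\phi\rangle_B=I_B(\one_B)\leq C+C\|\one_B\|_{\HQ}\leq C\Lambda(\y,r)\leq CE_r(\x,\y).
\]
So $H_{r^2}\phi(\x)\leq C$ by Lemma~\ref{lem:average}. For $t\geq r^2$ we have $\omega_{2t}\leq\omega_{t+r^2}\leq H_{r^2}\omega_t$. Therefore $\int_{2r^2}^\infty\omega_t(\x)\,dt/t\leq C$, which gives \eqref{eq:Ds}. Theorem~\ref{thm:local} is proved.\qed

\section{Verification of the conditions}\label{sec:verify}

\subsection{The logarithmic Morrey condition}

\begin{proposition}\label{prop:M}
Condition \eqref{eq:M} implies \eqref{eq:Ks}.
\end{proposition}

\begin{proof}
Let $B=B(\x_0,r)$, $\rho_0=\rho(\x_0)$, and $\Lambda=\Lambda(\x_0,r)$. We may assume $r\leq\rho_0/(2C_0)$, since otherwise $\Lambda\leq C$. Take $\eta\in C_c^\infty(B(\x_0,\rho_0))$ with $0\leq\eta\leq1$, $\eta=1$ on $B$, and $|\nabla^2\eta|\leq C\rho_0^{-2}$. By \eqref{eq:laplacian} and Taylor's formula, $\|\Delta\eta\|_\infty\leq C\rho_0^{-2}$.

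For bounded $V$ we have $\eta-K_t\eta=\int_0^tK_s(V\eta-\Delta\eta)\,ds$. Hence, a.e.\ on $B$,
\[
1-\omega_{r^2}\leq\eta-K_{r^2}\eta\leq\int_0^{r^2}H_s(V\eta)\,ds+Cr^2\rho_0^{-2}.
\]
Passing to the limit along $\min(V,n)$ gives the same inequality for general $V$. The last term is at most $C/\Lambda$.

By \eqref{eq:M} and \eqref{eq:slow}, $\langle V\eta\rangle_{B(\y,r)}\leq Cr^{-2}/\Lambda$ for every $\y\in\RN$. Cover $\RN$ by balls of radius $r$ with bounded overlap and use \eqref{eq:small}. For $s\leq r^2$ this gives
\[
\langle H_s(V\eta)\rangle_B=\int V\eta\,H_s\one_B\,dw\leq Cr^{-2}/\Lambda.
\]
Integration over $s$ completes the proof.
\end{proof}

\subsection{The conditions (K) and (D)}
Put
\[
\mathcal G_t(\x,\y)=\frac{e^{-d(\x,\y)^2/t}}{\max\{w(B(\x,\sqrt t)),w(B(\y,\sqrt t))\}}.
\]
Besides \eqref{eq:F}, the hypotheses of \cite[Theorem 6.3]{H} (restated in \cite{H2}) are that, for some $\varepsilon>0$ and all $Q\in\mathcal Q$,
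\begin{equation}\tag{K}
\sup_{\x}\int_0^{2t}\int_{8Q}V(\y)\mathcal G_{2s/c}(\x,\y)\,dw(\y)\,ds\leq C\big(t/\ell(Q)^2\big)^\varepsilon\qquad(t\leq\ell(Q)^2),
\end{equation}
\begin{equation}\tag{D}
\sup_{\y\in16Q}\omega_{2^n\ell(Q)^2}(\y)\leq Cn^{-1-\varepsilon}\qquad(n=1,2,\dots).
\end{equation}
Summing (D) over $n$ gives \eqref{eq:Ds}. In (K) take $\x\in Q$ and $t=r^2$, and keep only $s\in(t,2t)$ and $\y\in B(\x,r)$. This gives
\begin{equation}\label{eq:power}
r^2\langle V\rangle_{B(\x,r)}\leq C(r/\rho(\x))^{2\varepsilon}\qquad(r\leq\rho(\x)),
\end{equation}
which implies \eqref{eq:M}. So \cite[Theorem 6.3]{H} is a special case of Theorem~\ref{thm:local}(b).

\subsection{Proof of Corollary \ref{cor:example}}
Write $V(\x)=\vartheta(\|\x\|)$. The function $s^2\vartheta(s)$ is increasing, and $\vartheta(s')\leq C\vartheta(s)$ for $s'\geq s$. If $\|\x\|\geq2r$, then $V\sim\vartheta(\|\x\|)$ on $B(\x,r)$. Otherwise $B(\x,r)$ is contained in $B(0,3r)$ and has comparable measure, and on the latter ball
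\[
C^{-1}\vartheta(3r)\leq V(\y)\leq(3r/\|\y\|)^2\vartheta(3r).
\]
By the homogeneity of $w$, in both cases
\begin{equation}\label{eq:example}
\langle V^q\rangle_{B(\x,r)}^{1/q}\sim\vartheta(\|\x\|+r)\qquad\text{for each fixed }1\leq q<\NN/2.
\end{equation}
This proves the reverse H\"older inequalities.

Let $\beta\geq1$ and $\rho\equiv1$. Then \eqref{eq:example} gives \eqref{eq:M}, and $\omega_t\leq e^{-t}$ gives \eqref{eq:Ds}. So $\HL=\HQ$ by Proposition~\ref{prop:M} and Theorem~\ref{thm:local}. Note that \eqref{eq:power} fails at $\x=0$, so these potentials do not satisfy (K) for any covering.

Let $\beta<1$ and $B=B(0,r)$. We have $V\geq\kappa\chi_B$ with $\kappa=C^{-1}r^{-2}\log^{-\beta}(e+1/r)\leq r^{-2}$. Let $K_t'$ be the semigroup of the potential $\kappa\chi_B$. Monotonicity in the potential and Duhamel's formula give
\[
1-\omega_{r^2}\geq1-K'_{r^2}1=\kappa\int_0^{r^2}K'_s\chi_B\,ds\geq\frac\kappa e\int_0^{r^2}H_s\chi_B\,ds.
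\]
By homogeneity, $\langle H_s\chi_B\rangle_B$ is a positive function of $s/r^2$ alone. Hence
\[
\langle1-\omega_{r^2}\rangle_B\geq C^{-1}\log^{-\beta}(e+1/r).
\]
For any covering, $\Lambda(0,r)\sim\log(1/r)$ as $r\to0$. So \eqref{eq:Ks} fails, and Theorem~\ref{thm:local}(a) gives the claim.\qed

\end{document}
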